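\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\bB{\mathbf{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blow-up for biharmonic NLS]{On the blow-up criterion for the biharmonic Schr\"odinger equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study negative energy solutions of $iu_t-\Delta^2u+|u|^{p-1}u=0$ on $\R^N$, with no symmetry or decay assumption. We show that they blow up in finite or infinite time when $p\ge 1+9/N$. In the mass-critical case with $p$ odd the criterion is false: there are travelling waves of negative energy. Hence, for odd $p$, the criterion holds exactly when $p>1+8/N$.
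\end{abstract}

\section{Introduction}

Fourth-order dispersion was introduced into the Schr\"odinger equation by Karpman and Shagalov \cite{KS} to describe intense beams in nonlinear media. The basic focusing model is the biharmonic equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&iu_t-\Delta^2u+|u|^{p-1}u=0,\qquad (x,t)\in\R^N\times\R,\\
&u(x,0)=u_0(x).
\end{aligned}\right.
\end{equation}
It is invariant under $u\mapsto\lambda^{4/(p-1)}u(\lambda x,\lambda^4t)$, so its critical regularity is
$$s_c=\frac N2-\frac4{p-1}.$$
The equation is \emph{mass-critical} when $p=1+8/N$, that is, $s_c=0$, and \emph{energy-critical} when $s_c=2$. The conserved mass, momentum and energy are
\begin{gather*}
M(u)=\int|u|^2\,dx,\qquad P(u)=\im\int\bar u\nabla u\,dx,\\
E(u)=\int|\Delta u|^2\,dx-\frac2{p+1}\int|u|^{p+1}\,dx.
\end{gather*}
For $p<1+8/N$ all $H^2$ solutions are global \cite{FIP}. For larger $p$, one asks whether negative energy forces blow-up.

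For the second-order equation this question has a long history. Glassey \cite{Gl} treated data of finite variance, and Ogawa and Tsutsumi \cite{OT} treated radial data. For general data, blow-up in finite or infinite time was proved by Glangetas and Merle \cite{GM}, by Holmer and Roudenko \cite{HR}, and, up to energy-supercritical powers, by Du, Wu and Zhang \cite{DWZ}. Finite time blow-up without symmetry has recently been obtained for $0<s_c\le1/2$; see \cite{Ya,FT}.

Much less is known for \eqref{eq}. Boulenger and Lenzmann \cite{BL} considered radial solutions of negative energy with $N\ge2$. They proved finite time blow-up for $0<s_c\le2$, $p\le9$, and blow-up in finite or infinite time for $s_c=0$. The infinite time alternative for radial solutions was removed in \cite{Rad}. See also \cite{BCGJ} for radial data and \cite{Go} for cylindrically symmetric data. Non-radial blow-up is known when the nonlinearity carries a weight that decays at infinity \cite{Di2,ND}. To our knowledge, for \eqref{eq} itself no criterion without symmetry is available, even for Schwartz data. We settle this question for all odd powers.

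\begin{thm}\label{thm1}
Let $N\ge1$, $p\ge1+9/N$, $s\ge2$ and $s>s_c$. Suppose that $p$ is odd or $p\ge\lceil s\rceil$. Let $u_0\in H^s(\R^N)$ with $E(u_0)<0$, and let $u$ be the solution with maximal lifespan $[0,T_{max})$. Then one of the following holds.
\begin{itemize}
\item $T_{max}<\infty$, and $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T_{max}$.
\item $T_{max}=\infty$, and for each $q>p+1$ there are $c,\alpha>0$ such that
$$\sup_{0\le t\le T}\|u(t)\|_{L^q}\ge c(\log T)^\alpha\quad\text{for all large }T.$$
\end{itemize}
The same holds for negative time.
\end{thm}

\begin{remark}
The condition $p\ge1+9/N$ is satisfied by every integer $p>1+8/N$, including the energy-critical and energy-supercritical ones. We do not know whether the second case can occur.
\end{remark}

One might expect the criterion to extend to the mass-critical power, as it does for radial data. It does not. The mass-critical power is odd exactly when $N=1,2,4$.

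\begin{thm}\label{thm2}
Let $(N,p)$ be $(1,9)$, $(2,5)$ or $(4,3)$. There are $c>0$ and $u\in H^\infty(\R^N)$ with $E(u)<0$ such that $e^{it}u(x-cte_N)$ solves \eqref{eq}.
\end{thm}

\begin{cor}\label{cor}
Let $N\ge1$ and let $p\ge3$ be odd. Then \eqref{eq} has a global solution of negative energy that is bounded in every $H^s$ if and only if $p\le1+8/N$.
\end{cor}

\begin{remark}
Theorem \ref{thm2} shows that radial symmetry cannot be dropped from the mass-critical results of \cite{BL,Rad}. We leave open the non-integer powers in $1+8/N<p<1+9/N$, and the mass-critical case for $N\ne1,2,4$.
\end{remark}

Both theorems come from the lack of Galilean invariance. Put $\gamma=N(p-1)/2$. For a wave travelling with velocity $v$, the virial identity reads
\begin{equation}\label{tw}
\gamma E(u)-(\gamma-4)\|\Delta u\|_{L^2}^2=v\cdot P(u).
\end{equation}
For the second-order equation $v$ is a positive multiple of $P$. Here $v\cdot P$ may be negative, but we show that it is never below $-\frac12\|\Delta u\|_{L^2}^2$. This gives the condition $\gamma\ge9/2$.

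The proof of Theorem \ref{thm1} follows the idea of Du, Wu and Zhang \cite{DWZ}. They assume an $L^q$ bound and treat a localized virial identity in three steps. The gradient part is dominated by the gradient part of the energy. The potential error is small where the mass is small, by interpolation with $L^q$. The remaining terms are handled by the estimate $\int_{|x|<R}|x|^k|f|=o(R^k)$ for $f\in L^1$. They conclude from the positivity of the variance, which is of no use for \eqref{eq}. Instead we center the virial of each ball at its own center of mass, and then average over balls and radii. This is a normalized form of the interaction Morawetz functional \cite{CKSTT}; the averaging over radii is borrowed from Dodson and Murphy \cite{DM}.

For Theorem \ref{thm2} we construct a wave with $v\cdot P<0$. It consists of two distant ground states, placed near a zero of their oscillating interaction. Similar bound states are known for the complex Ginzburg--Landau equation \cite{AAS}. We find ours by maximizing a second eigenvalue, in the spirit of Ammann and Humbert \cite{AH}. The method needs neither uniqueness nor nondegeneracy of the ground state.

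Section 2 contains the proof of Theorem \ref{thm1}. Section 3 contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{thm1}}

Theorem \ref{thm1} follows from an a priori bound on the time during which an $L^q$ norm can stay below a given level.

\begin{thm}\label{apriori}
Let $p\ge1+9/N$ and $q>p+1$. Let $u\in C([0,T];H^2)\cap L^p([0,T];L^{2p})$ solve \eqref{eq}, with conserved mass $M$ and conserved energy $E<0$. If $\Lambda\ge1$ and
$$\sup_{0\le t\le T}\|u(t)\|_{L^q}^q\le\Lambda,$$
then $T\le\exp(C\Lambda^b)$, where $b=b(N,p,q)$ and $C=C(N,p,q,M,E)$.
\end{thm}

\subsection{The local theory}
We use the following result of Dinh \cite{Di1}.

\begin{prop}\label{local}
Let $N,p,s$ be as in Theorem \ref{thm1} and $u_0\in H^s$. There is a unique maximal solution $u\in C([0,T_{max});H^s)$ such that $\langle\nabla\rangle^su\in L^a_{loc}L^b_x$ whenever $4/a+N/b=N/2$, $a\ge2$ and $2\le b<\infty$. Its mass and energy are conserved. If $T_{max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T_{max}$.
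\end{prop}

The space $L^p_tL^{2p}_x$ has scaling regularity $\frac N2-\frac{N+8}{2p}\le s_c$, and $p\ge2$. So Sobolev's embedding gives $u\in L^p_{loc}L^{2p}_x$.

\subsection{The proof of Theorem \ref{apriori}}
In this subsection implicit constants depend only on $N,p,q,M$. Define
\begin{gather*}
\rho=|u|^2,\qquad g=\im(\bar u\nabla u),\qquad j=4\im(\nabla\bar u\,\Delta u),\\
S_{kl}=4\re(\partial_k\partial_lu\,\Delta\bar u)-\frac{p-1}{p+1}|u|^{p+1}\delta_{kl},\\
e=|u|^2+|\nabla u|^2+|\nabla^2u|^2+|u|^q.
\end{gather*}
The densities $\rho,g,j,S$ are all $O(e)$. Since $E<0$, we have $\|\Delta u\|_{L^2}^2\lesssim M+\Lambda$. Hence $\int e\,dx\lesssim\Lambda$.

\begin{lem}\label{laws}
Let $\phi$ be a real function and $a$ a real vector field, both in $C_c^\infty$. Then
\begin{align}
\frac d{dt}\int\phi\rho&=\int\nabla\phi\cdot j+O\Big(\int|\nabla^2\phi|\,e\Big),\label{mass}\\
\frac d{dt}\int a\cdot g&=\sum_{k,l}\int\partial_ka_l\,S_{kl}+O\Big(\int(|\nabla^2a|+|\nabla^3a|)\,e\Big).\label{mom}
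\end{align}
\end{lem}

\begin{proof}
The left side of \eqref{mass} equals $2\im\int\Delta(\phi\bar u)\Delta u$, which gives the first formula. The operator $\mathcal A=a\cdot\nabla+\frac12\dv a$ is antisymmetric, and $\int a\cdot g=\im\int\bar u\mathcal Au$. Therefore
$$\frac d{dt}\int a\cdot g=2\re\int\Delta\bar u\,[\Delta,\mathcal A]u-\frac{p-1}{p+1}\int(\dv a)|u|^{p+1},$$
where
$$[\Delta,\mathcal A]u=2\sum_{k,l}\partial_ka_l\,\partial_k\partial_lu+(\Delta a+\nabla\dv a)\cdot\nabla u+\tfrac12(\Delta\dv a)u.$$
To justify the computation, mollify $u$ in $x$ and pass to the limit, using $u\in C_tH^2$ and $|u|^p\in L^1_tL^2_x$.
\end{proof}

\subsubsection{Velocity and momentum}
For $v\in H^2$ put $J(v)=4\im\int\nabla\bar v\,\Delta v$. Then $J/M$ is the velocity of the center of mass.

\begin{lem}\label{key}
For every $v\in H^2(\R^N)$,
$$-P(v)\cdot J(v)\le\tfrac12\|v\|_{L^2}^2\|\Delta v\|_{L^2}^2.$$
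\end{lem}

\begin{proof}
Assume $\|v\|_{L^2}=1$, and let $w=P(v)=\int\xi|\hat v|^2d\xi$. We have the identity
\begin{align*}
|\xi|^4+8|\xi|^2w\cdot\xi={}&\big(|\xi|^2+4w\cdot\xi-8|w|^2\big)^2+16\big(|w|^2|\xi|^2-(w\cdot\xi)^2\big)\\
&+64|w|^2\,w\cdot(\xi-w).
\end{align*}
Integrate it against $|\hat v|^2$. The first two terms on the right are nonnegative, and the last integrates to zero. Since $J(v)=4\int|\xi|^2\xi|\hat v|^2d\xi$, we get $\|\Delta v\|_{L^2}^2+2w\cdot J(v)\ge0$.
\end{proof}

\subsubsection{The virial identity in one ball}
Fix $0\le\chi\in C_c^\infty(B(0,1))$ with $\int\chi^2=1$. For $R\ge1$ and $z\in\R^N$ let
$$B_z=B(z,R),\qquad \chi_z(x)=\chi\Big(\frac{x-z}R\Big),\qquad\phi=\chi_z^2,$$
and set
\begin{gather*}
M_z=\int\phi\rho,\qquad P_z=\int\phi g,\qquad J_z=\int\phi j,\qquad e_z=\int_{B_z}e,\\
A_z=\int\phi|\Delta u|^2,\qquad U_z=\frac2{p+1}\int\phi|u|^{p+1}.
\end{gather*}
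We also define
\begin{align*}
W_z&=\iint\phi(x)\phi(y)\,(x-y)\cdot g(x)\,\rho(y)\,dxdy,\\
\Theta_z&=\frac1R\iint_{B_z\times B_z}(1+|x-y|)\,e(x)e(y)\,dxdy.
\end{align*}
Thus $W_z/M_z$ is the virial of $\chi_zu$ about its center of mass. Note that $|W_z|\lesssim R\Theta_z\lesssim Re_z^2$ and $e_z^2/R\le\Theta_z$.

\begin{lem}\label{ball}
There is $\theta=\theta(N,p,q)\in(0,1]$ such that, for $0<\varepsilon\le1$,
$$\frac d{dt}\frac{W_z}{M_z+\varepsilon}\le\frac92A_z-\gamma U_z+C\varepsilon^\theta e_z+C\varepsilon^{-2}\Lambda\Theta_z.$$
\end{lem}

\begin{proof}
Apply \eqref{mom} to $a(x)=\phi(x)(x-y)$, and \eqref{mass} to the components of $y\mapsto\phi(y)(x-y)$. For $x,y\in B_z$, the second and third derivatives of these weights are $O(1/R)$. When a single derivative falls on $\phi$, it produces a factor $O(|x-y|/R)$. Since $\int\phi\operatorname{tr}S=4A_z-\gamma U_z$, we obtain
$$W_z'=M_z(4A_z-\gamma U_z)-P_z\cdot J_z+O(\Theta_z).$$
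Let $v=\chi_zu$. Then $M(v)=M_z$ and $P(v)=P_z$, while
$$J(v)=J_z+O(e_z/R),\qquad\|\Delta v\|_{L^2}^2=A_z+O(e_z/R).$$
Lemma \ref{key} therefore gives
$$W_z'\le M_z\Big(\frac92A_z-\gamma U_z\Big)+C\Theta_z.$$
By \eqref{mass} we have $|M_z'|\lesssim\Lambda/R$, so $|M_z'W_z|\lesssim\Lambda\Theta_z$. Using $M_z/(M_z+\varepsilon)\le1$ on the gradient term, we find
\begin{equation}\label{almost}
\frac d{dt}\frac{W_z}{M_z+\varepsilon}\le\frac92A_z-\gamma U_z+\frac{\gamma\varepsilon U_z}{M_z+\varepsilon}+C\varepsilon^{-2}\Lambda\Theta_z.
\end{equation}

It remains to bound the third term on the right. Put $k=2+4/N$. Choose $\delta>0$ so small that $\delta k\le2$ and $q_1=(p+1-\delta k)/(1-\delta)$ lies in $[2,q]$. The H\"older and Gagliardo--Nirenberg inequalities give
$$U_z\lesssim\Big(\int|v|^k\Big)^\delta\Big(\int_{B_z}|u|^{q_1}\Big)^{1-\delta}\lesssim(M_z^{2/N}e_z)^\delta e_z^{1-\delta}=M_z^\theta e_z,$$
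with $\theta=2\delta/N\le1$. Finally, $\varepsilon M_z^\theta/(M_z+\varepsilon)\le\varepsilon^\theta$.
\end{proof}

\subsubsection{Averaging over balls and radii}

\begin{proof}[Proof of Theorem \ref{apriori}]
Let
$$Z_R(t)=R^{-N}\int\frac{W_z}{M_z+\varepsilon}\,dz,\qquad\text{so that}\quad|Z_R|\lesssim\varepsilon^{-1}R\Lambda^2.$$
We have $R^{-N}\int\chi_z(x)^2dz=1$ for every $x$. Since $\gamma\ge9/2$, it follows that
$$R^{-N}\int\Big(\frac92A_z-\gamma U_z\Big)dz=\gamma E-\Big(\gamma-\frac92\Big)\|\Delta u\|_{L^2}^2\le\gamma E.$$
Integrating Lemma \ref{ball} in $z$ gives
$$Z_R'\le\gamma E+C\varepsilon^\theta\Lambda+\frac{C\Lambda}{\varepsilon^2R}\iint_{|x-y|\le2R}(1+|x-y|)\,e(x)e(y)\,dxdy.$$
At each fixed time, the last term tends to zero as $R\to\infty$. To make this uniform in time we use
$$\sum_{k\ge0}2^{-k}(1+|x|)\mathbf 1_{|x|\le2^{k+1}}\lesssim1.$$
Thus $Z=L^{-1}\sum_{k=0}^{L-1}Z_{2^k}$ satisfies
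$$Z'\le\gamma E+C\varepsilon^\theta\Lambda+\frac{C\Lambda^3}{\varepsilon^2L},\qquad|Z|\lesssim\varepsilon^{-1}2^L\Lambda^2.$$
Take $\varepsilon=c_1\Lambda^{-1/\theta}$ and $L=\lceil C_1\Lambda^{3+2/\theta}\rceil$. Here $c_1$ is small and $C_1$ is large, both depending also on $E$, so that $Z'\le\gamma E/2$. Integration over $[0,T]$ yields $T|E|\lesssim\varepsilon^{-1}2^L\Lambda^2$. This proves the theorem with $b=3+2/\theta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
If $T_{max}<\infty$, apply Proposition \ref{local}. Otherwise fix $q>p+1$ and $T>0$, and put $\Lambda=\max\{1,\sup_{[0,T]}\|u\|_{L^q}^q\}$. Either $\Lambda=\infty$, or Theorem \ref{apriori} gives $\log T\le C\Lambda^b$. This is the second case, with $\alpha=1/(bq)$. Negative times follow by considering $\bar u(x,-t)$. \qed

\section{The proof of Theorem \ref{thm2}}

Write $\cL_c=\Delta^2+1+ic\partial_N$ and $\cL=\cL_0$. The function $e^{it}u(x-cte_N)$ solves \eqref{eq} exactly when
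\begin{equation}\label{profile}
\cL_cu=|u|^{p-1}u.
\end{equation}
Apply \eqref{mom} to such a wave, with $a=x$ cut off at radius $R$, and let $R\to\infty$. This proves \eqref{tw} with $v=ce_N$. In the mass-critical case it reads
\begin{equation}\label{EP}
4E(u)=cP_N(u).
\end{equation}
So we need a solution of \eqref{profile} with $c>0$ and $P_N(u)<0$.

From now on $(N,p)$ is as in Theorem \ref{thm2}, and
$$q=p+1,\qquad q'=\frac qp,\qquad r=\frac q{q-2}\in(1,2],\qquad\frac1m=\sup_{f\ne0}\frac{\|f\|_q^2}{\langle\cL f,f\rangle}.$$
For $0\le V\in L^r$ and small real $c$, let $\mu_1(V,c)\ge\mu_2(V,c)\ge\cdots$ be the eigenvalues of the compact operator
$$\bB(V,c)=V^{1/2}\cL_c^{-1}V^{1/2}.$$
They are the min-max values of $\int V|f|^2/\langle\cL_cf,f\rangle$. In particular $\mu_1(V,0)\le\|V\|_r/m$, and each $\mu_j$ is Lipschitz in $(V,c)$ on bounded sets of potentials. Let $\sigma$ denote the reflection $x_N\mapsto-x_N$.

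\subsection{Ground states and their interaction}
We use two known facts about the supremum defining $m$. First, normalized maximizing sequences are precompact in $H^2$ up to translations \cite{Li}. Second, since $q$ is an even integer, every maximizer is a multiple of a translate of a real radial function with nonnegative Fourier transform \cite{LS}.

Let $\cQ$ be the set of these radial maximizers, normalized by $\cL Q=Q^p$. It is compact in $H^2$, and hence in every $H^k$. For $Q\in\cQ$ we have $Q(0)>0$, and $V_Q=Q^{p-1}\ge0$ satisfies $\|V_Q\|_r=m$.

Put $\kappa=1/\sqrt2$, $\zeta=\kappa(1+i)$, and
$$\Gamma(x)=(1+|x|)^{-(N-1)/2}e^{-\kappa|x|},\qquad w_y(x)=e^{0.9\kappa|x-y|}.$$
We write $\Gamma(D)$ for $\Gamma(De_N)$. The kernel $Y$ of $(-\Delta-i)^{-1}$ has the Hankel asymptotics
\begin{equation}\label{hankel}
Y(x)=c_N|x|^{-(N-1)/2}e^{i\zeta|x|}\big(1+O(|x|^{-1})\big),\qquad c_N\ne0,
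\end{equation}
which may be differentiated. Comparing symbols, the kernels of $\cL^{-1}$ and $\partial_N\cL^{-2}$ are
\begin{equation}\label{kernels}
G=\im Y,\qquad G_1=\frac{x_N}4\re Y+\frac12\partial_NG.
\end{equation}
Since $N\le4$, both lie in $L^k_{loc}$ for all $k<\infty$. We use the same letters for the convolution operators. By Young's inequality,
\begin{equation}\label{young}
\|w_yGf\|_q+\|w_yG_1f\|_q\lesssim\|w_yf\|_{q'}.
\end{equation}
By H\"older's inequality, if $\|w_y^3f\|_{q'}\lesssim1$ then
\begin{equation}\label{point}
|Gf(x)|\lesssim\Gamma(x-y),\qquad|G_1f(x)|\lesssim(1+|x-y|)\Gamma(x-y).
\end{equation}

We also need
\begin{equation}\label{gam}
\|\Gamma\|_{L^q(x_N>D/2)}^2\lesssim\Gamma(D),\qquad\Gamma^{p-1}*\Gamma^2\lesssim\Gamma^2.
\end{equation}
The first bound follows from $\int_{x_N>D/2}e^{-q\kappa|x|}dx\lesssim D^{(N-1)/2}e^{-q\kappa D/2}$ for $D\ge1$. The second is clear for $p\ge5$. For $(N,p)=(4,3)$, restrict the convolution by symmetry to $|z|\le|x-z|$, and use
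$$\int_{\R^4}(1+|z|)^{-3}e^{-2\kappa(|z|-z_4)}dz<\infty.$$

Let $\eta>0$ be a small constant. It is subject to finitely many conditions below, none depending on the large parameter $n$. Fix $\ell$ such that $\|V_Q\|_{L^r(|x|>\ell)}\le\eta$ for all $Q\in\cQ$. Suppose that $\|W-V_Q(\cdot-y)\|_r\le\eta$, and that $\varphi\in H^2$ solves $\lambda\cL\varphi=W\varphi$ with $\lambda\ge1/2$. Then
\begin{equation}\label{decay}
\|w_y\varphi\|_q\lesssim\|\varphi\|_q.
\end{equation}
Indeed, \eqref{young} also holds for the bounded weights $w=\min(w_y,L)$. Splitting $W$ at $|x-y|=\ell$ gives $\|w\varphi\|_q\le C_\ell\|\varphi\|_q+C\eta\|w\varphi\|_q$, and we let $L\to\infty$. In particular $|Q|\lesssim\Gamma$, uniformly on $\cQ$. So
$$\tau(Q)=\int Q^p(x)e^{i\zeta x_N}dx$$
is continuous on $\cQ$.

\begin{lem}\label{ground}
For $Q\in\cQ$, the eigenvalue $\mu_1(V_Q,0)=1$ is simple and $\tau(Q)\ne0$. Moreover, $c_N\tau(Q)^2$ has a continuous argument $\vartheta:\cQ\to\R$.
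\end{lem}

\begin{proof}
For real $f$ we have $\int V_Qf^2\le m\|f\|_q^2\le\langle\cL f,f\rangle$. Equality holds for $f=Q$, and it forces $f^2$ to be a multiple of $Q^2$. If $f$ is in the top eigenspace, then so is $f+Q$. Hence $fQ$ is a multiple of $Q^2$, and $f$ is a multiple of $Q$.

Let $X$ be the spherical mean of $e^{i\zeta x_N}$. Then $|X|+|X'|\lesssim t^{1-N}/\Gamma(t)$ at radius $t\ge1$. The mean of $Y(x-y)$ over a sphere in $y$ is $Y$ at the larger radius times $X$ at the smaller one. So the radial function $Z=Y*Q^p$, whose imaginary part is $Q$, satisfies
\begin{equation}\label{volt}
Z(t)=\tau(Q)Y(t)+\int_{|y|>t}\big(X(t)Y(y)-Y(t)X(y)\big)Q^p(y)\,dy.
\end{equation}
If $\tau(Q)=0$, this gives
$$\sup_{s\ge t}\frac{|Q(s)|}{\Gamma(s)}\le C\Big(\int_t^\infty Q^{p-1}ds\Big)\sup_{s\ge t}\frac{|Q(s)|}{\Gamma(s)}.$$
Then $Q$ vanishes for large $t$, and so $Q\equiv0$ by uniqueness for the radial ODE. Hence $\tau(Q)\ne0$.

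Next, $(Q(t),Q'(t))\ne(0,0)$ for every $t\ge0$. This is clear at $t=0$. If it failed at some $t>0$, then $f=Q\mathbf 1_{|x|<t}$ would lie in $H^2$ and satisfy $\langle\cL f,f\rangle=\int V_Qf^2$. By simplicity $f=Q$, which we have just excluded.

For each $t$, the map $Q\mapsto(Q(t),Q'(t))\in\R^2\setminus\{0\}$ is therefore homotopic to $Q\mapsto(Q(0),0)$, and thus to a constant. By \eqref{volt} and its derivative, as $t\to\infty$,
$$(Q(t),Q'(t))=\big(\im(\tau Y(t)),\,\im(i\zeta\tau Y(t))\big)+o(\Gamma(t)),$$
uniformly on $\cQ$. The map $z\mapsto(\im z,\im(i\zeta z))$ is a real linear isomorphism. So $\tau:\cQ\to\mathbb C\setminus\{0\}$ is homotopic to a constant, and it has a continuous argument.
\end{proof}

Define the phase
$$\Phi(Q,y)=2\kappa y_N+\vartheta(Q).$$

\begin{lem}\label{inter}
Let $D=2y_N\to\infty$. Let $F$ be real, with $\|w_y^3F\|_{q'}\lesssim1$ and $F(y+\cdot)\to Q^p$ in $L^{q'}$. With $A=|c_N\tau(Q)^2|$, we have
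\begin{align*}
\langle G\sigma F,F\rangle&=A\,\Gamma(D)\big(\sin\Phi(Q,y)+o(1)\big),\\
\langle G_1\sigma F,F\rangle&=\tfrac14A\,D\,\Gamma(D)\big(\cos\Phi(Q,y)+o(1)\big).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{hankel}, $Y(De_N+x)/Y(De_N)\to e^{i\zeta x_N}$ locally uniformly. Together with \eqref{kernels} and the decay of $F$, this gives, for fixed $x$,
\begin{align*}
(G\sigma F)(y+x)&=\im\big(Y(De_N)e^{i\zeta x_N}\tau(Q)\big)+o(\Gamma(D)),\\
(G_1\sigma F)(y+x)&=\tfrac D4\re\big(Y(De_N)e^{i\zeta x_N}\tau(Q)\big)+o(D\Gamma(D)).
\end{align*}
By \eqref{point}, the left sides are $O(\Gamma(D)e^{2\kappa|x|})$ and $O(D\Gamma(D)e^{2\kappa|x|})$ respectively. Multiply by $F(y+x)$, integrate, and use the weighted bound on $F$ to pass to the limit.
\end{proof}

\subsection{Potentials with two wells}
Call $V\ge0$ \emph{admissible} if $\sigma V=V$ and $W=V\mathbf 1_{x_N>0}$ satisfies $\|W\|_r\le m$. For a large integer $n$, let $\cS_n$ be the set of admissible $V$ such that
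\begin{equation}\label{window}
\|W-V_Q(\cdot-y)\|_r\le\eta,\qquad|\Phi(Q,y)-n\pi|\le\pi/4
\end{equation}
for some $Q\in\cQ$ and $y\in\R^N$. Then $D=2y_N=n\pi/\kappa+O(1)$, and $\Gamma(D)$ is comparable to
$$a_n=\Gamma(n\pi/\kappa).$$
The function $V_Q(\cdot-y)$ determines $Q$ and $y$, and $\cQ$ is compact. So we can choose $\eta$ such that
\begin{equation}\label{close}
\|V_Q(\cdot-y)-V_{\tilde Q}(\cdot-\tilde y)\|_r\le2\eta\ \Longrightarrow\ |\Phi(Q,y)-\Phi(\tilde Q,\tilde y)|\le\pi/8.
\end{equation}

On even and odd functions of $x_N$, the operator $\bB(V,0)$ is unitarily equivalent to $B+T$ and $B-T$ respectively. These act on $L^2(\{x_N>0\})$, with
$$B=W^{1/2}GW^{1/2},\qquad T=W^{1/2}G\sigma W^{1/2}.$$

\begin{lem}\label{test}
For large $n$ there is $V\in\cS_n$ with $\mu_2(V,0)\ge1-Ca_n^2$.
\end{lem}

\begin{proof}
Fix $Q$, and take $y=(D/2)e_N$, $W=V_Q(\cdot-y)\mathbf 1_{x_N>0}$ and $\psi=W^{1/2}Q(\cdot-y)$. By Lemma \ref{inter}, $\langle T\psi,\psi\rangle$ changes sign as $\Phi(Q,y)$ runs through $[n\pi-\pi/4,n\pi+\pi/4]$. Choose $D$ where it vanishes.

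Let $I=\int_{x_N<-D/2}Q^q$. By \eqref{gam}, $I\lesssim a_n^2$. Since $GQ^p=Q$ and $G$ is a positive operator,
$$\langle(B\pm T)\psi,\psi\rangle\ge\|Q\|_q^q-2I,\qquad\|\psi\|_2^2=\|Q\|_q^q-I.$$
So both $B+T$ and $B-T$ have an eigenvalue at least $1-Ca_n^2$.
\end{proof}

\begin{lem}\label{near}
Let $V_n\in\cS_n$ satisfy $\mu_2(V_n,0)\ge1-Ca_n^2$. Along a subsequence the following hold.
\begin{itemize}
\item[(a)] There are $Q\in\cQ$ and $y_n\in\R^N$ such that
$$\|V_n\mathbf 1_{x_N>0}-V_Q(\cdot-y_n)\|_r\to0,\qquad\Phi(Q,y_n)-n\pi\to0.$$
\item[(b)] The two largest eigenvalues $\mu_\pm$ of $\bB(V_n,0)$ are separated from the others by a fixed gap. They have real orthonormal eigenfunctions $\psi_\pm$, and
$$|\mu_+-\mu_-|\lesssim a_n^2,\qquad|\langle\partial_c\bB(V_n,0)\psi_+,\psi_-\rangle|\gtrsim na_n.$$
\end{itemize}
\end{lem}

\begin{proof}
We drop the index $n$, and first take $y$ as in \eqref{window}.

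\emph{Step 1: reduction to one well.} Let $\lambda\le1$ be the top eigenvalue of $B$, with real unit eigenfunction $\psi$. By Lemma \ref{ground} and compactness, $\lambda\ge1-\eta/m$ and $\lambda$ is separated from the other eigenvalues by a fixed gap. Splitting $W$ at $|x-y|=\ell$ shows that $\|T\|\le C\eta^{1/2}+o(1)$, which is small compared with this gap.

Put $K=\langle T\psi,\psi\rangle$. By standard perturbation theory, the top eigenvalues $\mu_\pm$ of $B\pm T$ are the two largest eigenvalues of $\bB(V,0)$, they keep a fixed gap from the rest, and
\begin{equation}\label{pert}
\mu_\pm=\lambda\pm K+O(\|T\psi\|_2^2),\qquad\psi_\pm=\frac{\psi\pm\sigma\psi}{\sqrt2}+O_{L^2}(\|T\psi\|_2).
\end{equation}
The hypothesis on $\mu_2=\min(\mu_+,\mu_-)$ therefore gives
\begin{equation}\label{deficit}
1-\lambda+|K|\lesssim a^2+\|T\psi\|_2^2.
\end{equation}

\emph{Step 2: the size of $T\psi$.} Let $h=W^{1/2}\psi$ and $\varphi=Gh$. Then $h=W\varphi/\lambda$, $T\psi=W^{1/2}\sigma\varphi$, and
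\begin{equation}\label{chain}
\lambda^2=\int W\varphi^2\le m\|\varphi\|_q^2\le\langle\cL\varphi,\varphi\rangle=\lambda.
\end{equation}
Set $\tilde W=m(|\varphi|/\|\varphi\|_q)^{q-2}$ and $\delta=\|W-\tilde W\|_r$. Pairing with $\varphi^2/\|\varphi\|_q^2$ shows that $\|W+\tilde W\|_r\ge m(1+\lambda)$. Since $1<r\le2$, the space $L^r$ has a quadratic modulus of convexity. Hence
\begin{equation}\label{convex}
\delta^2\lesssim1-\lambda.
\end{equation}

Write $h=F+F_2$ with $F=\tilde W\varphi/\lambda$. By \eqref{decay},
$$\|w_y^3F\|_{q'}\lesssim1,\qquad\|w_yF_2\|_{q'}\lesssim\delta.$$
By \eqref{young} and \eqref{point}, we then have $|\varphi|\lesssim\Gamma(\cdot-y)+|GF_2|$ with $\|w_yGF_2\|_q\lesssim\delta$. It follows that $W\lesssim\Gamma(\cdot-y)^{p-1}+W_2$, where $\|W_2\|_r\lesssim\delta$. Now \eqref{gam} gives
$$\|T\psi\|_2^2=\int_{x_N>0}W|\sigma\varphi|^2\lesssim a^2+\delta a+\delta^2e^{-0.9\kappa D}.$$
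Combining this with \eqref{deficit} and \eqref{convex}, we conclude that
\begin{equation}\label{sharp}
\delta+\|T\psi\|_2\lesssim a,\qquad1-\lambda+|K|\lesssim a^2.
\end{equation}
In particular $|\mu_+-\mu_-|\lesssim a^2$.

\emph{Step 3: the phase.} By \eqref{chain} and \eqref{sharp}, the functions $\varphi$ form a maximizing sequence. Along a subsequence, $\varphi(y_n+\cdot)\to bQ$ in $H^2$ for some real $b\ne0$, $Q\in\cQ$ and $y_n\in\R^N$. Then $W(y_n+\cdot)\to V_Q$ in $L^r$, and $F(y_n+\cdot)\to bQ^p$ in $L^{q'}$. By \eqref{decay}, $y_n-y$ is bounded, so we may replace $y$ by $y_n$ in the weighted bounds. By \eqref{close},
$$|\Phi(Q,y_n)-n\pi|\le3\pi/8.$$

By \eqref{young}, the terms containing $F_2$ contribute $O(ae^{-0.9\kappa D})$ to $\langle G\sigma h,h\rangle$ and to $\langle G_1\sigma h,h\rangle$. So Lemma \ref{inter} applies to both quantities. The first one equals $K=O(a^2)$. Hence $\sin\Phi(Q,y_n)\to0$, which proves (a). Consequently $|\langle G_1\sigma h,h\rangle|\gtrsim na$.

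Finally, $\partial_c\bB(V,0)=-iV^{1/2}G_1V^{1/2}$, and $G_1$ is real and antisymmetric. By \eqref{pert} and \eqref{sharp},
$$|\langle\partial_c\bB(V,0)\psi_+,\psi_-\rangle|=|\langle G_1\sigma h,h\rangle|+O(a)\gtrsim na.\qedhere$$
\end{proof}

\subsection{The travelling wave}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $c=c_n=a_n^2$.

\emph{Step 1: $\mu_2(\cdot,c)$ attains its maximum on $\cS_n$.} Let $V^k$ be a maximizing sequence. After translating in $x_1,\dots,x_{N-1}$ and extracting a subsequence, the parameters in \eqref{window} converge and $V^k\rightharpoonup V$ in $L^r$. Then $V\in\cS_n$.

Let $f^k$ be the first or second eigenfunction, so that $V^kf^k=\mu^k\cL_cf^k$ and $\langle\cL_cf^k,f^k\rangle=1$. By Lemma \ref{test}, $\mu^k\ge1/2$. Extract again so that $\mu^k\to\mu$ and $f^k\rightharpoonup f$ in $H^2$. Local compactness gives $Vf=\mu\cL_cf$. Outside a fixed ball the $V^k$ have $L^r$ norm $O(\eta)$. So $d^k=f^k-f$ satisfies
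$$\langle\cL_cd^k,d^k\rangle=\frac1{\mu^k}\int V^k|d^k|^2+o(1)\le C\eta\langle\cL_cd^k,d^k\rangle+o(1).$$
Both eigenfunctions therefore converge strongly and remain orthonormal. Hence $V$ is a maximizer, which we call $V_n$.

By Lemma \ref{test} and the Lipschitz dependence on $c$, we have $\mu_2(V_n,0)\ge1-Ca_n^2$. We pass to the subsequence given by Lemma \ref{near}.

\emph{Step 2: $\mu_2(V_n,c_n)$ is simple and $\partial_c\mu_2(V_n,c_n)<0$.} The family $\bB(V_n,c)$ is holomorphic and uniformly bounded on a fixed disc about $c=0$. We use the gap in Lemma \ref{near}(b) and analytic perturbation theory \cite[Chapter VII]{Ka}. On a smaller fixed disc, $\mu_1$ and $\mu_2$ are the eigenvalues of a uniformly bounded holomorphic $2\times2$ matrix
$$\begin{pmatrix}\mu_+&0\\0&\mu_-\end{pmatrix}+c\begin{pmatrix}0&\nu\\\bar\nu&0\end{pmatrix}+O(c^2),\qquad|\nu|\gtrsim na_n.$$
The first-order diagonal entries vanish because $G_1$ is real and antisymmetric.

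Complex conjugation exchanges $c$ and $-c$. So $\Sigma=\mu_1+\mu_2$ and $\Xi=(\mu_1-\mu_2)^2$ are even holomorphic functions of $c$. For $0<c\le a_n^2$ it follows that
$$\Sigma'(c)=O(c),\qquad\Xi'(c)=\big(8|\nu|^2+O(a_n^2)\big)c\ge4|\nu|^2c.$$
Thus $\Xi(c)>0$, and $\mu_2$ is simple. Also $\sqrt{\Xi(c)}\le|\mu_+-\mu_-|+Cc\lesssim a_n^2$. Since $\mu_2=(\Sigma-\sqrt\Xi)/2$, we obtain
$$\partial_c\mu_2=\frac{\Sigma'}2-\frac{\Xi'}{4\sqrt\Xi}\le c\,\Big(C-\frac{n^2}C\Big)<0$$
for large $n$. Fix such an $n$.

\emph{Step 3: conclusion.} Let $u$ solve $V_nu=\mu_2\cL_cu$, with $\langle\cL_cu,u\rangle=1$. The map $f\mapsto\sigma\bar f$ commutes with $\cL_c$ and with $V_n$. By simplicity, $|u|$ is even in $x_N$.

Let $V$ be any admissible potential. By Lemma \ref{near}(a), $(1-t)V_n+tV\in\cS_n$ for small $t>0$. Differentiating the simple eigenvalue $\mu_2$ at $t=0$ gives
$$\int V|u|^2\le\int V_n|u|^2.$$
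By the equality case of H\"older's inequality, $V_n$ is a positive multiple of $|u|^{p-1}$. Hence a multiple of $u$ solves \eqref{profile}, and it lies in $H^\infty$ by elliptic regularity.

Finally, $\langle\cL_cu,u\rangle=\langle\cL u,u\rangle-cP_N(u)$. Differentiating the eigenvalue in $c$ gives $\partial_c\mu_2=\mu_2P_N(u)$. By Step 2, $P_N(u)<0$. By \eqref{EP}, the solution has negative energy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $N(p-1)>8$, then $N(p-1)\ge9$, and Theorem \ref{thm1} excludes such a solution. If $N(p-1)=8$, Theorem \ref{thm2} provides one. If $N(p-1)<8$, a suitable multiple of a maximizer of $\|f\|_{p+1}^2/\langle\cL f,f\rangle$ solves \eqref{profile} with $c=0$. Since $\gamma<4$, the identity \eqref{tw} shows that this standing wave has negative energy.
\end{proof}

\end{document}
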